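\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\qcdnum}{\textsc{qcdnum}}
\newcommand{\fortran}{\textsc{fortran}}
\newcommand{\cxx}{\mbox{C\texttt{++}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ib}{\mathcal{I}_\beta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\Large\bf An exponentially convergent \cxx\ interface to QCDNUM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We describe a \cxx\ interface that makes the unchanged \fortran\ solver of
\qcdnum\ converge exponentially. On any closed range inside $0<x<1$ it reaches
an accuracy $\eps$ by evolving $O(\ln(1/\eps))$ numbers per parton density. We
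prove that this order is optimal, and that every method that stores the input
as values on an $x$-grid needs at least of order $\ln^2(1/\eps)$ points in the
worst case. A short code example is given.
\end{abstract}

\section{Introduction}

The evolution program \qcdnum~\cite{qcdnum} turns the DGLAP equations into a
triangular Toeplitz system by linear or quadratic spline interpolation in
$\ln x$. Higher orders were abandoned because they are unstable in this scheme.
Bertone and Botje~\cite{cxx} opened the program to \cxx\ users through wrappers
that hand their arguments on to the \fortran\ routines. Such an interface
inherits the low-order accuracy of the library. It also requires the input
densities to be coded as a plain function with pointer arguments.

Other programs use better interpolation. Piecewise polynomials of adjustable
degree are found in \textsc{hoppet}~\cite{hoppet},
\textsc{apfel}\texttt{++}~\cite{apfel} and \textsc{eko}~\cite{eko}, all of which
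can store evolution operators, while ChiliPDF~\cite{chili} uses Chebyshev grids.
Each of them starts from the values of the input on an $x$-grid. Mellin-space
programs such as \textsc{pegasus}~\cite{pegasus} need no grid, and contour
integration can converge exponentially~\cite{lps}, but they rely on the analytic
continuation of the moments of the kernels and of the input.

In this note we show that exponential convergence can be had from \qcdnum\
itself, with kernels and inputs supplied only as functions of real $x$. The
interface transforms what goes into the library and what comes out of it. With
$N$ unknowns per density the error falls as $e^{-cN}$, also for non-integer
powers of $1-x$ that are not known to the interface (Theorems~\ref{th:main}
and~\ref{th:cost}). The number of unknowns is optimal up to a constant factor.
By contrast, no method based on $N$ grid values can guarantee an error below
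$e^{-C\sqrt N}$, whatever its grid or interpolation (Theorem~\ref{th:lower}).
This bound applies to the interface of Ref.~\cite{cxx} and to all the grid
programs named above.

The construction uses several known ideas. Furmanski and Petronzio~\cite{fp}
solved the DGLAP equations in a Laguerre basis, where convolutions become
triangular; see also Ref.~\cite{laguerre}. A Laguerre scale proportional to the
number of terms goes back to Weeks~\cite{weeks}. In numerical Laplace inversion,
Laguerre series were scaled and accelerated with Wynn's algorithm in
Ref.~\cite{acw}, and Euler summation is standard for Fourier series~\cite{aw}.
Scaling alone gives exponential convergence for certain entire
functions~\cite{huyu}, but parton densities have a branch point at $x=1$. To
our knowledge, the new elements here are the exponential error bound in the
presence of that branch point, its realisation on the \qcdnum\ solver, and the
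matching lower bounds for DGLAP evolution.

The results are mathematical and assume exact arithmetic. The interface has not
been built or timed.

\section{The \cxx\ interface}\label{se:interface}

Put $y=-\ln x$ and $t=\ln\mu^2$, and collect $d$ parton densities in the vector
$u(y,t)=x^\sigma f(x,\mu^2)$, with $\sigma$ fixed. The Laplace transform
$F(s,t)=\int_0^\infty e^{-sy}u\dd y$ is the Mellin moment of order $s+\sigma$.
The DGLAP equations then read
\begin{equation}\label{eq:dglap}
\frac{\partial F}{\partial t}=\sum_m c_m(t)\,K_m(s)\,F,\qquad
K_m(s)=-A_m\ln(1+s)+B_m+\int_0^\infty e^{-sy}R_m(y)\dd y .
\end{equation}
The sum is finite, the $c_m$ are powers of the coupling, and $A_m$, $B_m$, $R_m$
are real $d\times d$ matrices. A splitting function
$A[1/(1-x)]_++B'\delta(1-x)+P_{\rm reg}(x)$ corresponds to
\[
B=B'-\gamma_{\rm E}A,\qquad
R(y)=e^{-\sigma y}P_{\rm reg}(e^{-y})
+A\Big(\frac{e^{-\sigma y}}{1-e^{-y}}-\frac{e^{-y}}{y}\Big).
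\]
We fix an initial and a final scale and write the solution as
$F(s)=E(s)F_0(s)$. Norms are Euclidean, and $C$ and $c$ stand for positive
constants. We need the two sectors
\[
S=\{y\ne0:|\arg y|\le\pi/3\},\qquad \Sigma=\{s:|\arg s|\le3\pi/4\}\cup\{0\},
\]
and make the following assumptions.
\begin{enumerate}
\item[(A1)] Each $R_m$ is holomorphic near $S$ and satisfies
$\|R_m(y)\|\le C|y|^{-1/2}e^{-c|y|}$ on $S$. On each closed interval between
flavour thresholds the $c_m$ are real analytic and $A(t)=\sum_mc_m(t)A_m$ is
diagonal and non-negative. At a threshold $F$ is multiplied by a matching matrix
of the same form as $K_m$.
\item[(A2)] The input $u_0$ lies in the class $\Ib$ of real functions whose
transform is holomorphic near $\Sigma$, with $\|F_0(s)\|\le(1+|s|)^{-1-\beta}$
on $\Sigma$. We require $\beta>\eta$, where $\eta=0$ for upward and
$\eta=\int\|A(t)\|\,|\mathrm{d}t|$ for downward evolution.
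\end{enumerate}
For $\sigma$ large enough and a perturbative coupling, (A1) holds for the
$\overline{\rm MS}$ splitting functions and the upward matching conditions
through NNLO~\cite{kernels}. Indeed, these are built from rational functions and
harmonic polylogarithms that are holomorphic for $\Re y>0$, their regular parts
grow at most as powers of $\ln y$ at $y=0$, and $A(t)$ consists of the cusp
anomalous dimensions. By Lemma~\ref{le:sector} below, (A2) holds up to
normalisation for all finite sums of terms $x^\alpha(1-x)^{\beta'}\ln^k x$ with
$\alpha>-\sigma$ and $\beta'\ge\beta$. The condition $\beta>\eta$ ensures that
the evolved densities still vanish at $x=1$.

From \qcdnum\ we use only the evolution with linear interpolation and with
user-supplied kernels and coefficients $c_m$, as provided by its
toolbox~\cite{qcdnum}. On a grid of $n$ points with spacing $\Delta$ in $y$, a
regular kernel $Q(y)=xP(x)$ is converted into the weights
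\begin{equation}\label{eq:hat}
w_j=\int_0^\infty Q(y)\,\max(0,1-|y/\Delta-j|)\dd y,\qquad 0\le j<n.
\end{equation}
With one set of weights $w_{m,j}$ for each order, the program then solves
\begin{equation}\label{eq:engine}
\frac{\mathrm{d}a_j}{\mathrm{d}t}=\sum_m c_m(t)\sum_{k=0}^{j}w_{m,j-k}\,a_k,
\qquad 0\le j<n,
\end{equation}
by the trapezoidal rule in $t$, in $O(n^2)$ operations per step.

Normally the $a_j$ are the values of the densities on the grid. The interface
lets them be Laguerre coefficients instead. For a window $y\le Y$ it sets
\[
b=\frac{n}{3Y},\qquad \ell_j(y)=e^{-by}L_j(2by),\qquad \ell_{-1}=0,
\]
and goes through four steps, of which the first two are done only once.
\begin{enumerate}
\item For each kernel it computes, with $q=(1-b)/(1+b)$,
\begin{equation}\label{eq:w}
w_j=\int_0^\infty R\,(\ell_j-\ell_{j-1})\dd y+
\begin{cases}B-A\ln(1+b),&j=0,\\ A\,(q^j-1)/j,&j\ge1.\end{cases}
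\end{equation}
In place of the splitting function, \qcdnum\ is given the regular kernel
\begin{equation}\label{eq:surrogate}
Q\big((j+\theta)\Delta\big)=(4-6\theta)\,w_j/\Delta,\qquad0\le\theta<1 .
\end{equation}
\item It obtains the propagator $T$ of~\eqref{eq:engine}. This matrix is block
triangular and Toeplitz, so it is fixed by $d$ runs in which $a_0$ is a basis
vector and all other $a_j$ vanish. Runs with different step sizes are combined
as in~\eqref{eq:romberg} below. At a threshold the interface multiplies by the
Toeplitz matrix of the weights~\eqref{eq:w} of the matching kernel.
\item For a given input it computes
\begin{equation}\label{eq:a}
a_j=2b\int_0^\infty u_0(y)\,\ell_j(y)\dd y
\end{equation}
and applies $T$ to this vector.
\item From the evolved coefficients it returns the Euler mean of the partial
sums,
\begin{equation}\label{eq:euler}
u_n(y)=2^{-n}\sum_{k=0}^n\binom nk\sum_{j<k}a_j\,\ell_j(y).
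\end{equation}
\end{enumerate}
A range $0<x_{\min}\le x\le x_{\max}<1$ with
$\Lambda=\ln x_{\min}/\ln x_{\max}>1$ is covered by $\lceil\ln\Lambda\rceil$
windows $[Y/e,Y]$, which are treated independently.

\begin{theorem}\label{th:main}
Assume (A1) and (A2), and let the integrals and the system~\eqref{eq:engine} be
solved exactly. There is a constant $M$, depending only on the evolution and on
$\beta$, such that for all $Y>0$ and $n\ge3$
\begin{equation}\label{eq:main}
\|u(y)-u_n(y)\|\le M\Big(5+\frac14\ln\frac Yy\Big)
\exp\Big(-\frac{ny}{6Y}\Big),\qquad \frac{3Y}n\le y\le Y .
\end{equation}
An accuracy $\eps\le M$ is therefore reached on the whole range with
\[
N=\lceil\ln\Lambda\rceil\,\lceil17\ln(6M/\eps)\rceil
\]
unknowns per density.
\end{theorem}

\begin{theorem}\label{th:cost}
Fix the range and the evolution, and put $L=\ln(1/\eps)$. With the quadrature
and the steps in $t$ given in Section~\ref{se:proof}, the interface reaches a
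total error $\eps$ with $O(L)$ unknowns and $O(L^2)$ evaluations of the input
and the kernels, all at real points. The set-up takes $O(L^5\ln L)$ operations.
Each input then takes $O(L^3)$ operations, of which $O(L^2)$ are spent on the
evolution.
\end{theorem}

\section{Accuracy and cost}\label{se:proof}

We use the standard facts~\cite{szego} that $|\ell_j(y)|\le1$ for $y\ge0$, that
the functions $\sqrt{2b}\,\ell_j$ are orthonormal, and that for $|\zeta|<1$
\begin{equation}\label{eq:gen}
\int_0^\infty e^{-sy}\ell_j\dd y=\frac{(s-b)^j}{(s+b)^{j+1}},\qquad
\sum_{j\ge0}\zeta^j\ell_j(y)=\frac{e^{-s(\zeta)y}}{1-\zeta},\qquad
s(\zeta)=b\,\frac{1+\zeta}{1-\zeta}.
\end{equation}

\begin{lemma}\label{le:sector}
Let $g$ be holomorphic near $S$, with $\|g(y)\|\le|y|^\nu e^{-c|y|}$ on $S$ and
$\nu>-1$. Then its Laplace transform is holomorphic near $\Sigma$ and is bounded
on $\Sigma$ by $C(1+|s|)^{-1-\nu}$, where $C$ depends only on $\nu$ and $c$.
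\end{lemma}

\begin{proof}
Rotating the path to $\arg y=\mp\pi/3$ continues the transform to the
half-planes $\Re(se^{\mp\ii\pi/3})>-c$. For $s\in\Sigma$ with $\pm\Im s\ge0$ we
have $|\arg(sy)|\le5\pi/12$ on this path, so that $\Re(sy)\ge|s||y|/4$. The
integral is thus at most $\Gamma(\nu+1)(c+|s|/4)^{-1-\nu}$.
\end{proof}

It follows that the last two terms of $K_m$ are bounded on $\Sigma$. The
Hermitian part of $-A(t)\ln(1+s)$ is $-A(t)\ln|1+s|$, and
$1/\sqrt2\le|1+s|\le1+|s|$ on $\Sigma$. Gronwall's inequality for $\|F\|^2$
then gives, between thresholds,
\begin{equation}\label{eq:E}
\|E(s)\|\le C(1+|s|)^\eta,\qquad s\in\Sigma .
\end{equation}
Each threshold adds a factor $C\ln(2+|s|)$. Since $\beta>\eta$, the inversion
contour can be moved to the boundary of $\Sigma$, and we have
\begin{equation}\label{eq:inv}
u(y)=\frac1{2\pi\ii}\int_{\partial\Sigma}F(s)\,e^{sy}\dd s,\qquad
\frac1{2\pi}\int_{\partial\Sigma}\|F(s)\|\,|\mathrm{d}s|\le M,
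\end{equation}
with one constant $M$ for all inputs in $\Ib$.

\begin{lemma}\label{le:exact}
With the kernels~\eqref{eq:surrogate} and the start values~\eqref{eq:a}, the
solution of~\eqref{eq:engine} is exactly
$a_j(t)=2b\int_0^\infty u(y,t)\ell_j(y)\dd y$.
\end{lemma}

\begin{proof}
The hat function in~\eqref{eq:hat} equals $1-\theta$ on cell $j$ and $\theta$ on
cell $j-1$. Because $\int_0^1(4-6\theta)(1-\theta)\dd\theta=1$ and
$\int_0^1(4-6\theta)\theta\dd\theta=0$, the weights computed by \qcdnum\ are
those in~\eqref{eq:w}. We have $1+s(\zeta)=(1+b)(1-q\zeta)/(1-\zeta)$, so
that~\eqref{eq:gen} gives for these weights and for the Laguerre coefficients of
the true solution
\[
\sum_jw_{m,j}\zeta^j=K_m(s(\zeta)),\qquad
\sum_ja_j(t)\zeta^j=\frac{2b}{1-\zeta}\,F(s(\zeta),t).
\]
Comparing powers of $\zeta$ in~\eqref{eq:dglap} yields~\eqref{eq:engine}, which
involves no coefficient with $j\ge n$. The same argument applies to the matching
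conditions.
\end{proof}

The whole error in Theorem~\ref{th:main} thus comes from the
sum~\eqref{eq:euler}. By~\eqref{eq:inv} it is enough to bound it for a single
exponential.

\begin{lemma}\label{le:euler}
Let $s\in\partial\Sigma$, and let $e_n(y)$ be the sum~\eqref{eq:euler} formed
from the Laguerre coefficients of $e^{sy}$. If $v=by\ge1$ and $\xi=v/n\le1/3$,
then
\[
|e^{sy}-e_n(y)|\le\Big(5+\frac14\ln\frac1{3\xi}\Big)e^{-v/2}.
\]
\end{lemma}

\begin{proof}
Put $z_0=s/b$ and $r(z)=(z+1)/(z-1)$. The first formula in~\eqref{eq:gen} gives
\[
a_j=\frac{2\,r(z_0)^j}{1-z_0},\qquad
\ell_j(y)=\frac1{2\pi\ii}\oint\frac{e^{vz}\,r(z)^{-j}}{1+z}\dd z,
\]
where we let the contour enclose both $-1$ and $z_0$. The ratio
$\chi=r(z_0)/r(z)$ satisfies $1-\chi=2(z-z_0)/[(1-z_0)(1+z)]$. Summing the
geometric series, we find
\[
\sum_{j<k}a_j\ell_j(y)
=\frac1{2\pi\ii}\oint e^{vz}\,\frac{1-\chi^k}{z-z_0}\dd z .
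\]
The binomial average over $k$ leads to
\begin{equation}\label{eq:err}
e^{sy}-e_n(y)=\frac1{2\pi\ii}\oint
\frac{\big[e^{\xi z}G(z)\big]^n}{z-z_0}\dd z,\qquad
G(z)=\frac{1+\chi}2=\frac{1-z_0z}{(1-z_0)(1+z)} .
\end{equation}
As $G$ is bounded at infinity, the contour may be opened to the left. We take it
symmetric about the real axis. With $H=\sqrt{2/\xi}\ge\sqrt6$, its upper half
consists of the arc $z=e^{\ii\phi}$, $0\le\phi\le2\pi/3$, the vertical segment
from $e^{2\pi\ii/3}$ to $-\frac12+\ii H$, and the ray
$z=-\frac12+\ii H+(\ii-1)\tau$, $\tau\ge0$. Both $-1$ and $\partial\Sigma$ lie
to the left of this contour. By symmetry we need only estimate the upper half.

Write $z=\rho e^{\ii\phi}$ and $-z_0=\lambda e^{\pm\ii\pi/4}$ with
$\lambda\ge0$, so that
\begin{equation}\label{eq:quot}
\Big|\frac{1-z_0z}{1-z_0}\Big|^2=
\frac{1+\lambda^2\rho^2+2\lambda\rho\cos(\phi\pm\pi/4)}
{1+\lambda^2+\sqrt2\,\lambda}.
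\end{equation}
We claim that $|e^{\xi z}G|\le e^{-\xi/2}$ on the whole contour.

On the part $\phi\le\pi/2$ of the arc, \eqref{eq:quot} is largest for the lower
sign and $\lambda=1$, where it equals $\cos^2(\phi/2-\pi/8)/\cos^2(\pi/8)$. With
$\theta=\tan(\phi/2)$ and $|1+z|=2\cos(\phi/2)$ this gives
$|G|\le\frac12(1+\theta\tan\frac\pi8)\le\frac12e^{\theta/2}$. Since
$0\le\cos\phi\le1-\theta^2$, we obtain
\[
\ln|G|+\xi\big(\cos\phi+\tfrac12\big)
\le-\ln2+\frac\theta2+\frac12-\frac{\theta^2}3\le\frac{11}{16}-\ln2<0 .
\]
On the rest of the contour $\rho\ge1$ and $\pi/2\le\phi\le3\pi/4$. The cosine
in~\eqref{eq:quot} is then at most $1/\sqrt2$, and hence $|G|\le|z|/|1+z|$. On
the remaining part of the arc put $\delta=1+2\cos\phi\in[0,1]$. The claim
becomes $\xi\delta\le\ln(1+\delta)$, which holds because $\xi<\ln2$. On the
vertical segment $|z|=|1+z|$ and $\Re z=-\frac12$, so the claim holds there too.
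On the ray $|z|^2-|1+z|^2=2\tau$ and $|1+z|\ge H$, so that $|G|^2\le1+\xi\tau$
and
\[
|e^{\xi z}G|^n\le e^{-v/2}\,e^{-v\tau/2}.
\]

It remains to integrate. The distance from $z$ to $\partial\Sigma$ is at least
$\sin(\pi/12)>1/4$ on the arc, equals $(\Im z-\frac12)/\sqrt2$ on the segment,
and exceeds one on the ray. Counting both halves, the three pieces contribute
to~\eqref{eq:err} at most $e^{-v/2}$ times
\[
\frac83,\qquad
\frac{\sqrt2}\pi\ln(3H)\le1+\frac14\ln\frac1{3\xi},\qquad
\frac{2\sqrt2}{\pi v}\le1,
\]
respectively. Adding these proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Insert~\eqref{eq:inv} in the coefficients of Lemma~\ref{le:exact}. The integrals
can be interchanged because $|e^{sy}|\le1$ on $\partial\Sigma$, so that
\[
u(y)-u_n(y)=\frac1{2\pi\ii}\int_{\partial\Sigma}F(s)\,[e^{sy}-e_n(y)]\dd s .
\]
Lemma~\ref{le:euler} with $\xi=y/(3Y)$ gives~\eqref{eq:main}. For $n\ge9$ and
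$Y/e\le y\le Y$ the bound is below $6Me^{-n/(6e)}$, and $6e<17$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cost}]
We work in one window and allow the constants to depend on $Y$.

\emph{Stability.} Write~\eqref{eq:engine} as $a'=W(t)a$. The coefficients of
$A$ in~\eqref{eq:w} have an absolute sum $O(\ln n)$. The other terms are Taylor
coefficients of a function bounded by a constant in the unit disc, and by
Parseval's identity their Toeplitz matrix obeys the same bound. Hence
$\|W(t)\|\le\kappa=C\ln n$ in a fixed complex neighbourhood of each interval
between thresholds, and the matching matrices obey this bound as well. All
propagators therefore have norm at most $n^C$. The input vector has norm
$O(\sqrt n)$ by the Bessel and Plancherel relations, and the
map~\eqref{eq:euler} has norm at most $\sqrt n$. By Gronwall's inequality, small
errors in the weights, the start values or the partial propagators are thus
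amplified by at most a power of $n$. It suffices to make each of them
$O(n^Ce^{-n})$.

\emph{Quadrature.} In~\eqref{eq:w} and~\eqref{eq:a} substitute $y=e^v/b$ and
apply the trapezoidal rule with step $1/n$, keeping the $O(n^2)$ nodes with
$-2n\le v\le\ln(20n)$. For $|\arg y|<\pi/4$ both $R$ and $u_0$ are holomorphic
and bounded by $C(1+|y|^{-1/2})$; for $u_0$ this follows from~\eqref{eq:inv} at
the initial scale. On the circle $|\zeta|=1/4$ we have $|s(\zeta)|\ge3b/5$ and
$|\arg s(\zeta)|<\pi/6$. Cauchy's estimate applied to~\eqref{eq:gen} then gives
$|\ell_j(y)|\le\frac43\,4^je^{-b|y|/7}$ in the same sector. In the strip
$|\Im v|<\pi/4$ the integrands are consequently bounded by
\[
C\sqrt n\;4^n\,(\rho+\sqrt\rho)\,e^{-\rho/7},\qquad\rho=e^{\Re v},
\]
and on the real axis we may replace $4^ne^{-\rho/7}$ by one. If a function is
holomorphic and decays uniformly in $|\Im v|<a$, and its absolute integrals
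along horizontal lines are at most $I$, then the infinite trapezoidal sum with
step $h$ has an error of at most $2I/(e^{2\pi a/h}-1)$~\cite{tw}. Here this is
$O(\sqrt n\,4^ne^{-\pi^2n/2})$. The omitted nodes contribute
$O(\sqrt n\,e^{-n})$ on the left and $O(n^C4^ne^{-20n/7})$ on the right. All
three terms are $O(n^Ce^{-n})$.

\emph{Steps in $t$.} Cut the evolution into $O(\ln n)$ pieces that do not
straddle a threshold. Let a piece run from $0$ to $t_1=\pm r/2$, with $r$ so
small that $\kappa r\le1/8$ and that $W$ is holomorphic and bounded by $\kappa$
for $|t|\le2r$. Let $T_i$ be the propagator that \qcdnum\ produces with $ip$
equal steps, where $p=5k$. We claim that the Richardson combination
\begin{equation}\label{eq:romberg}
\sum_{i=1}^k\gamma_iT_i,\qquad
\gamma_i=\prod_{\substack{l=1\\ l\ne i}}^k\frac{i^2}{i^2-l^2}
=\frac{2(-1)^{k-i}\,i^{2k}}{(k-i)!\,(k+i)!},
\end{equation}
differs from the exact propagator of the piece by at most $8\cdot4^{-k}$.

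For power series in $t$ use the submultiplicative norm
$\|V\|_r=\sum_j\|V_j\|r^j$, in which $\|W\|_r\le2\kappa$. Let $\Pi$ denote
truncation to degree below $p$. On such polynomials $D=\mathrm{d}/\mathrm{d}t$
has norm at most $p/r$. The Taylor coefficients of the even function
$\Phi(z)=\frac z2\coth\frac z2$ have absolute sum $2-\frac12\cot\frac12<2$. For
complex $|h|\le r/p$ the right-hand side of
\[
V=1+\int_0^t\Phi(hD)\,\Pi[WV]\dd t'
\]
is therefore a contraction with constant $4\kappa r\le1/2$. Its fixed point
$V^{(h)}$ is a polynomial in $t$, is holomorphic in $h^2$, and has
$\|V^{(h)}\|_r\le2$. With $g=\Pi[WV^{(h)}]$, the identity
$(e^z-1)\Phi(z)=\frac z2(e^z+1)$ gives
\[
V^{(h)}(t+h)-V^{(h)}(t)=\tfrac h2\,[\,g(t)+g(t+h)\,].
\]
For $|t|\le r/2$ we have $\|g-WV^{(h)}\|\le4\kappa2^{-p}$. Thus for
$h_i=t_1/(ip)$ the function $V^{(h_i)}$ satisfies the trapezoidal recurrence
with defects that add up to at most $2^{-p}/4$. Since $\kappa|t_1|\le1/16$, the
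recurrence amplifies these by less than a factor two, and
$\|T_i-V^{(h_i)}(t_1)\|\le2^{-p}$. In the same way $V^{(0)}(t_1)$ is within
$2^{-p}$ of the exact propagator.

By Cauchy's estimate $V^{(h_i)}(t_1)=\sum_{l\ge0}U_l\,(2i)^{-2l}$, with
$U_0=V^{(0)}(t_1)$ and $\|U_l\|\le2$. The $\gamma_i$ are the Lagrange weights
for extrapolation from the nodes $i^{-2}$ to zero, so they keep the term $l=0$
and cancel those with $0<l<k$. The binomial theorem gives
$\sum_i|\gamma_i|i^{-2k}\le4^k/(2k)!$, and hence $\sum_i|\gamma_i|\le e^{2k}$.
The error of~\eqref{eq:romberg} is then at most
\[
\frac3{(2k)!}+(1+e^{2k})\,2^{-5k}\le8\cdot4^{-k},
\]
as claimed.

We take $k=n$. The total error is $6Me^{-n/17}+O(n^Ce^{-n})$, so that $n=O(L)$
is enough. The set-up takes $O(n^3\ln n)$ steps of $O(n^2)$ operations each. The
three-term recurrence gives all $\ell_j$ at one node in $O(n)$ operations.
Step~3 thus costs $O(n^3)$ for the quadrature and $O(n^2)$ for the
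multiplication by $T$.
\end{proof}

\section{Lower bounds}\label{se:lower}

We now consider arbitrary deterministic methods, which may choose each datum of
the input in the light of the previous ones and may process the data
non-linearly. For $y>0$ let
$\mathcal E(y)=\frac1{2\pi\ii}\int_{\partial\Sigma}E(s)e^{sy}\dd s$ be the
evolution kernel. It is real analytic, so its zeros are isolated, apart from the
trivial case in which it vanishes identically.

\begin{theorem}\label{th:lower}
Assume (A1) and $\beta>\eta$.
\begin{enumerate}
\item[(a)] Let the evolution cross no threshold. A method that uses $dN$ real
linear functionals of the input, and has an error of at most $\eps$ on
$[x_{\min},x_{\max}]$ for every input in $\Ib$, must have
\[
N\ge\frac3{\pi^2}\,\ln\Lambda\,\ln\frac1\eps-C,
\]
with $C$ independent of $\eps$ and of the method.
\item[(b)] Let $\mathcal E(y_*)\ne0$, and let $N$ be large enough. For every
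method that uses only the values of the input at $N$ real points, there is an
input in $\Ib$ on which its error at $y_*$ is at least
\[
c\,N^{-\beta-1/2}\exp\big(-2\pi\sqrt{(\beta+1)N}\big),
\]
with $c$ independent of $N$ and of the method.
\end{enumerate}
\end{theorem}

For $\Lambda\ge e$ and $\eps\to0$, part (a) shows that the number of unknowns in
Theorem~\ref{th:main} is optimal up to an absolute factor. Part (b) shows that a
grid program must carry at least of order $\ln^2(1/\eps)$ input values, even to
get the result at a single $x$. It also shows that the number of input
evaluations in Theorem~\ref{th:cost} has the optimal order. The interface gains
over a grid because it compresses these values to $O(\ln(1/\eps))$ numbers
before they are evolved.

The proof adapts the dimension argument for $n$-widths~\cite{pinkus} and the
Blaschke products used in the theory of optimal quadrature~\cite{andersson}.

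\begin{proof}
Consider the data that the method requests for the zero input. If they all
vanish for some $u_0\in\Ib$, the method gives the same answer for $u_0$ and
$-u_0$. For one of these its error at $y$ is then at least $\|u(y)\|$.

(a) Put $m=\lceil N/2\rceil$, $\omega=2\pi/\ln\Lambda$ and
$\eta'=\int\|A(t)\|\,|\mathrm{d}t|$. Consider the functions
\[
u(y)=y^{\beta+\eta'}e^{-y}\,\Theta(\ln y),
\]
where $\Theta$ is an $\mathbb R^d$-valued trigonometric polynomial of degree at
most $m$ and period $\ln\Lambda$. If $\max\|\Theta\|=1$ on the real axis, then
$\|\Theta(v)\|\le e^{m\omega|\Im v|}$ by the maximum principle. By
Lemma~\ref{le:sector} the transform of $u$ satisfies
$\|F(s)\|\le Ce^{\pi m\omega/3}(1+|s|)^{-1-\beta-\eta'}$ on $\Sigma$. The
bound~\eqref{eq:E} for the reversed evolution gives
$\|E(s)^{-1}\|\le C(1+|s|)^{\eta'}$. The input with transform
$ce^{-\pi m\omega/3}E^{-1}F$ therefore lies in $\Ib$.

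This input is linear in $\Theta$, which ranges over a space of dimension
$d(2m+1)>dN$. We can thus choose $\Theta$, normalised as above, such that all
the data vanish. As $\ln y$ runs through a full period on the given range, the
evolved input reaches a norm $ce^{-\pi m\omega/3}$ there. Hence
$\eps\ge c\exp[-\pi^2(N+1)/(3\ln\Lambda)]$, which is the assertion.

(b) Let $y_1,\dots,y_N$ be the requested points. We may take them positive,
since all inputs vanish at $y=0$. Put
\[
g(y)=y^\beta e^{-Ny}\,Z(y)^2,\qquad Z(y)=\prod_{i=1}^N\frac{y-y_i}{y+y_i}.
\]
On $S$ we have $|Z|\le1$ and so $|g|\le|y|^\beta e^{-|y|/2}$. Choose a matrix
element $\mathcal E_{kl}$ and $0<\delta<y_*$ such that
$\mathcal E_{kl}(y_*-y)$ has no zero for $0\le y\le\delta$. Let $u_0$ be equal
to $c_0g$ in component $l$ and to zero otherwise. By Lemma~\ref{le:sector} it
lies in $\Ib$ for some $c_0>0$ that does not depend on $N$ or on the points.

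To continue the transform of $g$ to $\partial\Sigma$, integrate along
$[0,\delta]$ and from there in the direction $e^{\mp\ii\pi/3}$. The second part
is bounded by $Ce^{-N\delta}|e^{-s\delta}|$. Since $E(s)e^{s(y_*-\delta)}$ is
integrable on $\partial\Sigma$, we find from~\eqref{eq:inv}
\[
u_k(y_*)=c_0\int_0^\delta\mathcal E_{kl}(y_*-y)\,g(y)\dd y+O(e^{-N\delta}).
\]
The integrand does not change sign, so it remains to bound $\int_0^\delta g$
from below. For $N\ge1/\delta$ keep only $y=e^{-v}/N$ with $0\le v\le V$. Each
factor of $Z$ has modulus $|\tanh\frac12(v-v_i)|$ for some real $v_i$. The
logarithm of this is negative and has integral $-\pi^2/2$ over the real line.
Jensen's inequality gives $\int_0^VZ^2\dd v\ge Ve^{-\pi^2N/V}$, and therefore
\[
\int_0^\delta g\dd y\ge
\frac{V}{e\,N^{\beta+1}}\exp\Big(-(\beta+1)V-\frac{\pi^2N}V\Big).
\]
The choice $V=\pi\sqrt{N/(\beta+1)}$ gives the stated bound, against which the
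term $O(e^{-N\delta})$ is negligible.
\end{proof}

\section{Example code}\label{se:example}

Figure~\ref{fig:code} lists steps 3 and 4 for one non-singlet density in one
window. The vector \texttt{T} holds the first column of the propagator, as
obtained from \qcdnum\ in steps 1 and~2.

\begin{figure}[tp]
\footnotesize
\begin{verbatim}
using vec = std::vector<double>;

vec laguerre(int n, double by) {                  //l_0,...,l_{n-1}
  vec l(n);
  l[0] = std::exp(-by);
  l[1] = (1 - 2*by) * l[0];
  for(int j = 1; j+1 < n; j++)
    l[j+1] = ((2*j + 1 - 2*by) * l[j] - j * l[j-1]) / (j+1);
  return l;
}

struct Window {
  int n; double b; vec T;                         //b = n/(3Y)

  template<class Func> vec evolve(Func u0) const {           //step 3
    vec a(n,0.), c(n,0.);
    for(int i = -2*n*n; i <= n*std::log(20.*n); i++) {
      double by = std::exp(double(i)/n);
      double f  = 2 * by * u0(by/b) / n;
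      vec l = laguerre(n,by);
      for(int j = 0; j < n; j++) a[j] += f * l[j];
    }
    for(int j = 0; j < n; j++)
      for(int k = 0; k <= j; k++) c[j] += T[j-k] * a[k];
    return c;
  }

  double value(const vec& c, double y) const {               //step 4
    vec l = laguerre(n,b*y);
    double p = std::ldexp(1.,-n), part = 0, u = 0;
    for(int k = 1; k <= n; k++) {
      p    *= double(n-k+1)/k;                    //binomial weight
      part += c[k-1] * l[k-1];                    //partial sum
      u    += p * part;
    }
    return u;
  }
};
  ...
  vec c = win.evolve([=](double y) {              //x^alpha (1-x)^beta
    return std::exp(-(alpha+sigma)*y) * std::pow(-std::expm1(-y),beta); });
  double pdf = std::pow(x,-sigma) * win.value(c,-std::log(x));
\end{verbatim}
\caption{\footnotesize Steps 3 and 4 of the interface. The listing is an
illustration and has not been compiled.}
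\label{fig:code}
\end{figure}

A user of the interface should keep the following points in mind.
\begin{enumerate}
\item The input function is never passed to \fortran. It can be any \cxx\
callable, including a lambda that captures fit parameters, and it takes its
argument by value. The pointer convention of Ref.~\cite{cxx} is needed only for
the internal functions of the set-up, such as~\eqref{eq:surrogate}.
\item After the set-up the library is no longer called and a \texttt{Window} is
only read, so that several threads can share it. The result is linear in the
input, and its derivative with respect to an input parameter is obtained by
evolving the derivative of the input. These are the usual benefits of a stored
operator~\cite{hoppet,apfel,eko}. A change in the coupling, the thresholds or
the scales calls for a new operator.
\item The numbers inside \qcdnum\ are Laguerre coefficients. They should be read
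at the grid points only, and should not be fed to the interpolation routines or
the structure function packages.
\item The quadrature samples the input on both sides of the requested range and
comes very close to $x=0$ and $x=1$. The input should therefore be coded as a
function of $y$. The error bounds are absolute and refer to $u=x^\sigma f$, so
those for $f$ carry a factor $x^{-\sigma}$.
\item The comparison with other programs concerns the worst case as
$\eps\to0$. The constants are conservative, and we do not claim a gain in speed
at the accuracies used in present fits. An installed library is also limited by
its table sizes and by double precision. In particular, \eqref{eq:romberg} can
amplify rounding errors by up to $e^{2k}$, which calls for a small $k$ in
practice.
\end{enumerate}

\end{document}
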